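\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\Hu}{\mathrm{H}^{\alpha}_{a,b}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Consistent scoring functions for the Huber functional via a three-point identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Taggart showed that Huber functionals are elicitable and that their consistent scoring functions are generated by convex functions. A short proof of this theorem is given. Each such scoring function is written as one ordinary integral from the observation to the forecast. Splitting the integral at a second forecast gives an identity from which both consistency and strict consistency can be read, whatever the relative positions of the forecasts, the observation and the capping thresholds. The same integral gives the converse and the mixture representation. No moment condition is needed for elicitability, even on the whole real line.
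\vspace{10pt}

\noindent\textbf{Keywords:} Bregman function; Consistent scoring function; Elicitability; Huber loss; Identification function; Three-point identity.
\end{abstract}

%%%%%%%%
\section{Introduction}\label{s:intro}
%%%%%%%%

A forecaster who must condense a predictive distribution into a single number needs to know which number is wanted, and should not be able to gain by reporting a different one. Scoring functions that give this guarantee are called \textit{consistent} for the requested functional \citep{gneiting2011}. One such functional is the \textit{Huber functional}, which is associated with asymmetric versions of the loss function of \cite{huber1964} and has quantiles and expectiles as limiting cases. It has been applied to weather forecast evaluation \citep{taggart2022} and to regression with neural networks \citep{tyralis2023}. The main theorem of \citet[Theorem~4.5]{taggart2022} says that this functional is elicitable, that each convex function generates a consistent scoring function for it, and that every regular consistent scoring function arises in this way. This paper gives a simpler proof of all three assertions (Theorem~\ref{th:main}).

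Most of the work in the original proof concerns the second assertion. Following the treatment of expectiles by \cite{gneiting2011} and \cite{brehmer2017}, it distinguishes ten orderings of two forecasts and their capping thresholds. One ordering is handled in full, by dividing the range of the observation into seven pieces, and the others are described by analogy. The shortest alternative that we know combines two existing results. First, the scoring function is a mixture of elementary scoring functions, as shown by Stieltjes integration by parts in five cases (\citealp[Theorem~5.3]{taggart2022}, adapting \citealp{ehm2016}). Second, elementary scoring functions built from a monotone identification function are consistent (\citealp[Proposition~1]{jordan2022}; see also \citealp{dawid2016,ziegel2016}). One then interchanges expectation and mixture. Strict consistency requires a further step, to find a set of positive mixing measure on which the expected identification function does not vanish.

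Our proof of consistency and strict consistency uses no case analysis, mixing measure, integration by parts or interchange of integrals. We place both the asymmetry and the capping in one nonnegative step function. The identification function is the integral of this step function, the scoring function is a weighted integral of it, and additivity of the integral does the rest (Proposition~\ref{prop:identity}).

The model for this argument is the classical one for the mean \citep{savage1971,banerjee2005}, and the identity that we obtain is a weighted form of the three-point identity for Bregman functions \citep{chen1993}. Our contribution is to observe that this identity survives asymmetry and capping. For the converse we use Osband's principle \citep{osband1985,gneiting2011,steinwart2014}, as Taggart does, but we prove the instance needed instead of citing it. The paper therefore depends on no earlier result about scoring functions.

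Section~\ref{s:functionals} fixes notation, Section~\ref{s:scoring} states the identity and the theorem, and Section~\ref{s:mixture} recovers the mixture representation. Section~\ref{s:conclusion} concludes, and the appendix contains the proofs.

%%%%%%%%
\section{Huber functionals and convex functions}\label{s:functionals}
%%%%%%%%

Throughout, $a>0$, $b>0$ and $\alpha\in(0,1)$ are fixed, and $I\subseteq\RRR$ is an interval. We assume that $I$ has more than one point, since otherwise there is nothing to prove. The class of Borel probability measures on $I$ is $\F(I)$, the point mass at $y$ is $\delta_y$, and $\EEE_F$ denotes expectation when $Y$ has distribution $F$. Integrals are oriented, so that $\int_u^v=-\int_v^u$. We write $\partial_i$ for differentiation in the $i$th argument, taken to be one-sided at an endpoint of $I$, and set
\[
\kappa(u)=\max(\min(u,b),-a),\qquad u\in\RRR.
\]

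\begin{definition}\citep{taggart2022}
The \textit{Huber functional} assigns to each $F$ in $\F(I)$ the set
\[
\Hu(F)=\{t\in I:\EEE_FV(t,Y)=0\},
\qquad\text{where}\quad
V(x,y)=|\one_{\{x\geq y\}}-\alpha|\,\kappa(x-y).
\]
\end{definition}

The \textit{identification function} $V$ is continuous, has the same sign as $x-y$, and satisfies $|V|\leq\max(a,b)$. In particular, $\Hu(\delta_y)=\{y\}$.

A \textit{subgradient} of a convex function $\phi:I\to\RRR$ is a function $\phi':I\to\RRR$ such that
\begin{equation}\label{eq:chord}
\phi'(u)\leq\frac{\phi(v)-\phi(u)}{v-u}\leq\phi'(v)
\end{equation}
whenever $u<v$ in $I$. Thus $\phi'$ is nondecreasing, and comparison with lower and upper Riemann sums gives $\phi(v)-\phi(u)=\int_u^v\phi'(s)\,\dd s$. The function $\phi$ is strictly convex exactly when $\phi'$ is strictly increasing.

%%%%%%%%
\section{Scoring functions and consistency}\label{s:scoring}
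%%%%%%%%

We first introduce the scoring functions of interest and the identity that they satisfy, and then state the theorem. The terminology is that of \cite{gneiting2011} and \cite{taggart2022}.

\subsection{Scoring functions and the three-point identity}

\begin{definition}
A \textit{scoring function} is a map $S:I\times I\to[0,\infty)$ with $S(y,y)=0$ for all $y$. It is \textit{regular} if each $S(x,\cdot)$ is measurable and each $S(\cdot,y)$ is continuous on $I$ and continuously differentiable on $I\setminus\{y\}$.
\end{definition}

Given a convex function $\phi:I\to\RRR$ with subgradient $\phi'$, define
\begin{equation}\label{eq:Sphi}
S_\phi(x,y)=|\one_{\{x\geq y\}}-\alpha|\,\big(\phi(y)-\phi(y+\kappa(x-y))+\kappa(x-y)\phi'(x)\big).
\end{equation}
The point $y+\kappa(x-y)$ lies between $y$ and $x$, so $S_\phi$ is a well-defined Borel function on $I\times I$. Generalized Huber loss corresponds to $\phi(t)=t^2/2$. Both $V$ and $S_\phi$ can be expressed through the nonnegative step function
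\[
w(u)=
\begin{cases}
1-\alpha, & 0\leq u\leq b,\\
\alpha, & -a\leq u<0,\\
0, & \text{otherwise.}
\end{cases}
\]

\begin{proposition}\label{prop:identity}
Suppose that $\phi:I\to\RRR$ is convex with subgradient $\phi'$. For all $x$, $t$ and $y$ in $I$, in any order,
\begin{equation}\label{eq:integrals}
V(x,y)=\int_y^xw(s-y)\,\dd s,
\qquad
S_\phi(x,y)=\int_y^x\big(\phi'(x)-\phi'(s)\big)\,w(s-y)\,\dd s,
\end{equation}
and
\begin{equation}\label{eq:three}
S_\phi(x,y)=S_\phi(t,y)+\big(\phi'(x)-\phi'(t)\big)V(t,y)+R(x,t,y),
\end{equation}
where
\begin{equation}\label{eq:R}
R(x,t,y)=\int_t^x\big(\phi'(x)-\phi'(s)\big)\,w(s-y)\,\dd s\;\geq\;0.
\end{equation}
\end{proposition}

Equation~(\ref{eq:three}) divides the cost of issuing $x$ instead of $t$ into two terms. The first has mean zero when $t\in\Hu(F)$, and the second is never negative. If $w$ is replaced by the constant $1$ then (\ref{eq:three}) becomes the identity of \cite{chen1993}. The inequality $R\geq0$ can also be read as convexity of the score in the variable $\phi'(x)$, a property familiar from canonical links for proper losses \citep{reid2010}.

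\subsection{Elicitability and the characterization theorem}

\begin{definition}
A scoring function $S$ is \textit{consistent} for $\Hu$ relative to a class $\F\subseteq\F(I)$ if
\[
\EEE_FS(t,Y)\leq\EEE_FS(x,Y)
\]
whenever $F\in\F$, $t\in\Hu(F)$ and $x\in I$, where expectations take values in $[0,\infty]$. It is \textit{strictly consistent} if, in addition, equality occurs only when $x\in\Hu(F)$. If some scoring function is strictly consistent relative to $\F$, then $\Hu$ is \textit{elicitable} relative to $\F$.
\end{definition}

\begin{theorem}\label{th:main}
\textup{(cf.\ \citealp[Theorem~4.5]{taggart2022})}
\begin{enumerate}
\item For every interval $I$, the functional $\Hu$ is elicitable relative to $\F(I)$.
\item Let $\phi:I\to\RRR$ be convex with subgradient $\phi'$. Then $S_\phi$ is a scoring function and is consistent for $\Hu$ relative to $\F(I)$. If $\phi$ is strictly convex, then $S_\phi$ is strictly consistent relative to the class of $F$ such that $\EEE_FS_\phi(x,Y)<\infty$ for all $x$ in $I$. This class contains every $F$ for which
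\begin{equation}\label{eq:moments}
\EEE_F[\phi(Y)-\phi(Y-a)]\quad\text{and}\quad\EEE_F[\phi(Y)-\phi(Y+b)]
\end{equation}
exist and are finite.
\item Let $S$ be a regular scoring function that is consistent for $\Hu$ relative to the compactly supported measures in $\F(I)$. Then $S=S_\phi$ for some convex $\phi:I\to\RRR$, and $\phi$ is strictly convex if $S$ is strictly consistent.
\end{enumerate}
\end{theorem}

The expectations in (\ref{eq:moments}) presuppose that $\phi$ is defined at $Y-a$ and $Y+b$. Where these points leave $I$, we understand $\phi$ to be the restriction of a convex function on a larger interval. No other assertion involves values of $\phi$ outside $I$.

The statement is slightly stronger than the original, which assumes a finite first moment in part~(1) when $I=\RRR$, and finiteness of (\ref{eq:moments}) throughout part~(2). The first moment is avoided by choosing $\phi'$ bounded, a device that is standard for quantiles \citep{gneiting2011}.

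%%%%%%%%
\section{Mixture representations}\label{s:mixture}
%%%%%%%%

Although the mixture representation plays no role in our proof of Theorem~\ref{th:main}, it also follows quickly from (\ref{eq:integrals}). For $\theta$ in $\RRR$, the \textit{elementary scoring function} of \cite{taggart2022} is
\[
S^\theta(x,y)=|V(\theta,y)|\,\one_{\{\min(x,y)\leq\theta<\max(x,y)\}}.
\]

\begin{corollary}\label{cor:mixture}
\textup{(cf.\ \citealp[Theorem~5.3]{taggart2022})}
Suppose that $\phi:\RRR\to\RRR$ is convex and that $\phi'$ is its left-hand derivative. There is exactly one nonnegative Borel measure $M$ such that
\begin{equation}\label{eq:mixture}
S_\phi(x,y)=\int_\RRR S^\theta(x,y)\,\dd M(\theta),\qquad x,y\in\RRR,
\end{equation}
namely the measure with $M([u,v))=\phi'(v)-\phi'(u)$ whenever $u<v$.
\end{corollary}

The relationship between $M$ and $\partial_2S_\phi$ is discussed in Remark~\ref{rem:derivative}.

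%%%%%%%%
\section{Conclusion}\label{s:conclusion}
%%%%%%%%

The piecewise appearance of the scoring functions (\ref{eq:Sphi}) comes entirely from the step function $w$. Once $w$ is kept under the integral sign, the positions of its jumps no longer matter, and consistency for the Huber functional is proved in the same way as consistency for the mean. The argument also gives the exact expected cost of issuing a forecast $x$ in place of an optimal forecast $t$, namely $\EEE_FR(x,t,Y)$.

\appendix

\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
As $s$ moves away from $y$ towards $x$, the weight $w(s-y)$ equals $|\one_{\{x\geq y\}}-\alpha|$ until $s$ reaches $y+\kappa(x-y)$, and is zero thereafter. So for any monotone $f:I\to\RRR$,
\[
\int_y^xf(s)\,w(s-y)\,\dd s=|\one_{\{x\geq y\}}-\alpha|\int_y^{y+\kappa(x-y)}f(s)\,\dd s.
\]
The choices $f(s)=1$ and $f(s)=\phi'(x)-\phi'(s)$ give (\ref{eq:integrals}).

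Now split the integral for $S_\phi(x,y)$ at $t$. The part from $t$ to $x$ is $R(x,t,y)$. The part from $y$ to $t$ is
\[
\int_y^t\Big(\big(\phi'(t)-\phi'(s)\big)+\big(\phi'(x)-\phi'(t)\big)\Big)w(s-y)\,\dd s
=S_\phi(t,y)+\big(\phi'(x)-\phi'(t)\big)V(t,y).
\]
Finally, since $\phi'$ is nondecreasing, $R(x,t,y)$ is the unoriented integral of $|\phi'(x)-\phi'(s)|\,w(s-y)$ over the interval between $t$ and $x$, and so is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We begin with part (2). Since $S_\phi(x,y)=R(x,y,y)$ is nonnegative and vanishes when $x=y$, it is a scoring function. Let $F\in\F(I)$, $t\in\Hu(F)$ and $x\in I$. Because $\EEE_FV(t,Y)=0$, taking expectations in (\ref{eq:three}) gives
\[
\EEE_FS_\phi(x,Y)=\EEE_FS_\phi(t,Y)+\EEE_FR(x,t,Y)\geq\EEE_FS_\phi(t,Y).
\]
This is consistency.

Suppose that $\phi$ is strictly convex and that the two expected scores are finite and equal. Then $R(x,t,y)=0$ for $F$-almost every $y$. Since $\phi'(s)\neq\phi'(x)$ when $s\neq x$, for each such $y$ the weight $w(s-y)$ vanishes at almost every $s$ between $t$ and $x$, and so $V(x,y)=V(t,y)$ by (\ref{eq:integrals}). Hence $\EEE_FV(x,Y)=\EEE_FV(t,Y)=0$, that is, $x\in\Hu(F)$. This is strict consistency.

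For the last assertion of part (2), note that (\ref{eq:integrals}) and the monotonicity of $\phi'$ give
\begin{equation}\label{eq:bound}
S_\phi(x,y)\leq|\phi'(x)-\phi'(y)|\,|V(x,y)|\leq\max(a,b)\,|\phi'(x)-\phi'(y)|.
\end{equation}
So all expected scores are finite if $\phi'(Y)$ is integrable. This is the case when the expectations (\ref{eq:moments}) are finite, because by convexity
\[
\frac{\phi(Y)-\phi(Y-a)}{a}\leq\phi'(Y)\leq\frac{\phi(Y+b)-\phi(Y)}{b}
\]
whenever $Y$ is interior to $I$, while the endpoints contribute at most two finite values of $\phi'$.

For part (1), take the strictly convex function $\phi(t)=\sqrt{1+t^2}$. Then $|\phi'|\leq1$, so $S_\phi$ is bounded by (\ref{eq:bound}), and is strictly consistent relative to $\F(I)$ by part (2).

For part (3), suppose that $y<x<z$ in $I$, and let $F$ place masses on $y$ and $z$ proportional to $1/V(x,y)$ and $-1/V(x,z)$ respectively. Then $x\in\Hu(F)$, so $\EEE_FS(\cdot,Y)$ has a minimum at $x$. Its derivative there is zero, which means that
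\[
\frac{\partial_1S(x,y)}{V(x,y)}=\frac{\partial_1S(x,z)}{V(x,z)}.
\]
As $y$ and $z$ can be varied independently, the ratio $\partial_1S(x,y)/V(x,y)$ takes one value $h(x)$ for all $y$ in $I\setminus\{x\}$, whenever $x$ is interior to $I$. For fixed $y$ the ratio is continuous in $x$ on $I\setminus\{y\}$. Hence the same conclusion holds at any endpoint belonging to $I$, and $h$ is continuous on $I$. Since $S(\cdot,y)$ is continuous and vanishes at $y$,
\begin{equation}\label{eq:osband}
S(x,y)=\int_y^xh(s)V(s,y)\,\dd s,\qquad x,y\in I.
\end{equation}
If $h(y)$ were negative then so would be $S(x,y)$ for $x\neq y$ close to $y$. Thus $h\geq0$, and any $\phi:I\to\RRR$ with $\phi''=h$ is convex. Integrate (\ref{eq:osband}) by parts, using $s\mapsto\phi'(s)-\phi'(x)$ as the antiderivative of $h$. Both boundary terms vanish, and (\ref{eq:integrals}) gives
\[
S(x,y)=\int_y^x\big(\phi'(x)-\phi'(s)\big)\,w(s-y)\,\dd s=S_\phi(x,y).
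\]
If $S$ is strictly consistent and $x\neq y$, then taking $F=\delta_y$ shows that $S(x,y)>0$, whence $\phi'(x)\neq\phi'(y)$ by (\ref{eq:bound}). So $\phi'$ is strictly increasing and $\phi$ is strictly convex.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixture}]
Let $M$ be the stated measure. If $y\leq x$ then (\ref{eq:integrals}) and Tonelli's theorem give
\[
S_\phi(x,y)=\int_y^xM([s,x))\,w(s-y)\,\dd s=\int_{[y,x)}V(\theta,y)\,\dd M(\theta),
\]
while if $x<y$ they give
\[
S_\phi(x,y)=\int_x^yM([x,s))\,w(s-y)\,\dd s=\int_{[x,y)}|V(\theta,y)|\,\dd M(\theta).
\]
This proves (\ref{eq:mixture}). Conversely, if $M$ is any measure satisfying (\ref{eq:mixture}) and $u<v$, then
\[
S_\phi(v,u-b)-S_\phi(u,u-b)=(1-\alpha)\,b\,M([u,v)),
\]
so $S_\phi$ determines $M$.
\end{proof}

\begin{rem}\label{rem:derivative}
In the setting of Corollary~\ref{cor:mixture}, differentiating (\ref{eq:Sphi}) from the left in $y$ gives
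\[
\partial_2S_\phi(x,y)=-(1-\alpha)\,M\big([y,\min(x,y+b))\big),\qquad y<x.
\]
The corresponding formula in Theorem~5.3 of the arXiv version of \cite{taggart2022} should be read with this minus sign and with the cap at $y+b$.
\end{rem}

\end{document}
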